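\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\scc}{\mathring{\mathrm s}}
\newcommand{\eps}{\varepsilon}

\title{{\bf The slow-coloring game on\\ nearly balanced complete bipartite graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In each round of the slow-coloring game on a graph $G$, Lister marks some uncolored vertices and scores their number, and Painter colors an independent set of marked vertices. The total score under optimal play is the {\em sum-color cost} $\scc(G)$. Mahoney, Puleo and West conjectured that $\scc(K_{r,r})$ is asymptotic to $4r$.

We prove this conjecture and determine the second term,
\[ \scc(K_{r,r})=4r-(1+o(1))\Big(\frac{r\ln^2 r}{3}\Big)^{1/3}. \]
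We also find the second term of $\scc(K_{r,s})$ for $|r-s|=O(r^{2/3}\ln^{1/3}r)$. It is constant as a function of $r-s$ up to a sharp threshold.
\end{abstract}

\section{Slow coloring and complete multipartite graphs}

The {\em slow-coloring game} is played on a graph $G$ by two players. In each round Lister marks a nonempty set $M$ of uncolored vertices and scores $|M|$ points. Painter then colors a nonempty independent subset of $M$. The game ends when every vertex is colored. Lister tries to make the total score large and Painter tries to keep it small. The value of the game, $\scc(G)$, is called the {\em sum-color cost} of $G$.

The game was introduced by Mahoney, Puleo and West~\cite{MPW}. Its value is a lower bound for the sum-paintability~\cite{CMPW}, which is the online version of Isaak's sum choice number~\cite{Isaak}. Trees were studied by Puleo and West~\cite{PW}, and other sparse graphs by Gutowski, Krawczyk, Maziarz, West, Zaj\c{a}c and Zhu~\cite{GKMWZZ}.

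Let $u_t$ be the largest integer $x$ with $\binom{x+1}{2}\le t$. It was shown in~\cite{MPW} that $\scc(K_{r,1})=r+1+u_r$, and that for $r\ge s\ge 1$
\begin{equation}\label{known}
 r+\frac{5s-3}{2}+u_{r-s}\;\le\; \scc(K_{r,s})\;\le\; r+s+2\sqrt{rs}.
\end{equation}
For $r=s$ the two sides are about $7r/2$ and $4r$. On the basis of computer data Mahoney, Puleo and West conjectured that $\scc(K_{r,r})\sim 4r$. The data also suggested a second term of order $\sqrt r$.

The first term can be obtained by playing their strategy for the star in all parts at once. The upper bound below is known (see~\cite{MPW,GKMWZZ}), and we include its short proof.

\begin{theorem}\label{first}
Let $G$ be the complete $k$-partite graph with parts of sizes $r_1,\dots,r_k$, and let $S=\sum\sqrt{r_i}$. Then
\[ S^2-3kS\le \scc(G)\le S^2. \]
In particular, $\scc(K_{r,r})=4r-O(\sqrt r)$.
\end{theorem}

{\em Proof.} Put $p_i=\sqrt{r_i}/S$ and give weight $1/p_i$ to each vertex of the $i$th part. The total weight is $S^2$. Suppose that Lister marks $m_i$ vertices in the $i$th part. Since $\sum p_i=1$, some $i$ has $m_i/p_i\ge\sum m_j$. Painter colors these $m_i$ vertices, so the uncolored weight drops by at least the score of the round.

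For the lower bound, suppose that $r_i\ge\binom{x_i+1}{2}$ for all $i$, and let $x=\sum x_i$. Lister marks $x_i$ vertices in the $i$th part and scores $x$. Painter can color only inside one part, say the $j$th, and then the assumption holds with $x_j-1$ in place of $x_j$. By induction $\scc(G)\ge\binom{x+1}{2}$. Taking $x_i=u_{r_i}>\sqrt{2r_i}-3/2$ gives the stated bound. \hfill{$\Box$}

\section{Nearly balanced complete bipartite graphs}

Our main result shows that the error term in Theorem~\ref{first} is not of the right order for $K_{r,r}$. The function $w+1/(9w^2)$ has its minimum on $(0,\infty)$ at
\[ w_0=(2/9)^{1/3},\qquad\text{where its value is}\qquad c_0=(3/4)^{1/3}. \]

\begin{theorem}\label{main}
Let $y\ge0$ be fixed, and let $w\ge w_0$ be the solution of $w+1/(9w^2)=\max\{y,c_0\}$. If $n=r+s\to\infty$ and $|r-s|=(y+o(1))\,n^{2/3}\ln^{1/3}n$, then
\[ \scc(K_{r,s})=2n-\Big(\frac{w^2}{2}+\frac{2}{9w}+o(1)\Big)\,(n\ln^2 n)^{1/3}. \]
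\end{theorem}

For every $y\le c_0$ the coefficient equals $6^{-1/3}$, and for $y>c_0$ it is larger. The case $r=s$ gives
\[ \scc(K_{r,r})=4r-(1+o(1))\Big(\frac{r\ln^2 r}{3}\Big)^{1/3}. \]
The second term comes from the fact that Lister must mark whole vertices. Near $r=s$ the best proportion between the marks in the two parts is very close to $1$, and such a proportion can be realized only with large marked sets.

We describe $K_{r,s}$ by the {\em position} $(n,d)=(r+s,r-s)$, and we work with the {\em deficit}
\[ U(n,d)=2n-\scc(K_{r,s}). \]
A {\em move} of Lister is a pair of integers $(a,b)\ne(0,0)$ with $0\le a\le r$ and $0\le b\le s$, the numbers of vertices marked in the two parts. Lister can always ignore vertices, so we may assume that Painter colors all marked vertices of one part. Thus the move has at most two {\em outcomes}:
\begin{align*}
 &(n-a,\,d-a)\quad\text{with {\em profit} } a-b, &&\text{if } a\ge1,\\
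 &(n-b,\,d+b)\quad\text{with {\em profit} } b-a, &&\text{if } b\ge1.
\end{align*}
We have $U(0,0)=0$, and for $n\ge1$
\begin{equation}\label{rec}
 U(n,d)=\min_{\text{moves}}\ \max_{\text{outcomes}}\ \big(\text{profit}+U(\text{outcome})\big).
\end{equation}

A function $F$ is {\em good for Painter} at $(n,d)$ if every move has an outcome with $\text{profit}+F(\text{outcome})\ge F(n,d)$. It is {\em good for Lister} at $(n,d)$ if for some move all outcomes satisfy $\text{profit}+F(\text{outcome})\le F(n,d)$. Adding a constant to $F$ does not affect these properties. The next lemma follows from (\ref{rec}) by induction on $n$.

\begin{lemma}\label{comp}
Let $\Omega$ be a set of positions with $n\ge1$.

{\rm (i)} Suppose that $F$ is good for Painter on $\Omega$, and that $U\ge F$ at every outcome outside $\Omega$ of a move made in $\Omega$. Then $U\ge F$ on $\Omega$.

{\rm (ii)} Suppose that $F$ is good for Lister on $\Omega$, and that $U\le F$ at every outcome outside $\Omega$ of the moves that show this. Then $U\le F$ on $\Omega$.
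\end{lemma}

In the next two sections we construct one function for each player. Each of them is almost independent of $d$ in a strip $|d|\le X(n)$, where $X$ is an affine function of small slope $v$. Painter's function works if the strip is narrower than $v^{-2}\ln(1/v)$, and Lister's works if it is wider. In Section~\ref{final} we let $v$ vary with $n$. We write $x_+=\max\{x,0\}$.

\section{Upper bound, Painter gains in a narrow strip}

We start with a weaker form of the upper bound in (\ref{known}).

\begin{lemma}\label{lin}
For every real $g$ the function $gd-g^2n/2$ is good for Painter at every position. Consequently, for $n\ge1$,
\begin{equation}\label{quad}
 U(n,d)\ge \frac{d^2}{2n}.
\end{equation}
\end{lemma}

{\em Proof.} Let $\alpha=1-g+g^2/2$ and $\beta=1+g+g^2/2$. These numbers are positive and $\alpha\beta=1+g^4/4\ge1$. The profit plus the change of the function is $\alpha a-b$ for the first outcome and $\beta b-a$ for the second. If $ab=0$, then the only outcome gives a positive value. Otherwise the two values cannot both be negative. Lemma~\ref{comp} gives $U\ge gd-g^2n/2$, and we take $g=d/n$. \hfill{$\Box$}

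\begin{lemma}\label{painter}
Let $0<\eps\le 1/100$, let $v>0$ be sufficiently small in terms of $\eps$, and put $Z=(1-4\eps)v^{-2}\ln(1/v)$. There is an even function $f$ with
\begin{equation}\label{fbound}
 0\le f(x)\le 1/v+v(|x|-Z)_+
\end{equation}
such that the following holds. If $X$ is an affine function of slope $v$, then
\[ G(n,d)=\frac{v^2n}{2}+\max\{f(d),\ v(|d|-X(n))\} \]
is good for Painter at every position with $X(n)\le Z$.
\end{lemma}

{\em Proof.} Let
\[ \rho=\frac{v^2}{2},\qquad \lambda=(1+3\eps)v^2,\qquad
   \varphi(x)=\frac{\rho}{\eps\lambda}\,e^{\lambda x},\qquad Y=\frac1\lambda\ln\frac{\eps^2}{v}. \]
Then $\varphi'(0)=\rho/\eps$ and $\varphi'(Y)=\eps v/2$. For small $v$ we have $Y\ge Z+2/v^2$. Define $f(x)=\varphi(|x|)$ for $|x|\le Y$, and continue $f$ linearly beyond $\pm Y$, with slopes $\pm\eps v/2$. This function is convex, and
\begin{equation}\label{fb2}
 0\le f(x)\le \frac{\eps}{2v}+\frac{\eps v}{2}(|x|-Z)_+ ,
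\end{equation}
so (\ref{fbound}) holds.

By symmetry we may suppose that $d\ge0$. The function $v^2n/2+v(d-X(n))$ is at most $G$ everywhere, and it differs from $vd-v^2n/2$ by a constant. So if it equals $G$ at $(n,d)$, we are done by Lemma~\ref{lin}. Otherwise $f(d)>v(d-Z)$, and (\ref{fb2}) gives $d<Z+1/v^2$. It is enough to show that $\rho n+f(d)$ is good for Painter at such a position.

Let $g=\varphi'(d)$, so that $\rho/\eps\le g\le\eps v/2$. For $t>0$ put
\[ E_-(t)=f(d-t)-f(d)+gt,\qquad E_+(t)=f(d+t)-f(d)-gt. \]
By convexity, $E_\pm(t)/t$ are nonnegative and nondecreasing. Consider a move $(a,b)$ and let $j=a-b$. The profit plus the change of $\rho n+f(d)$ for the two outcomes is
\[ T_1=j-(g+\rho)a+E_-(a),\qquad T_2=-j+(g-\rho)b+E_+(b). \]
If $j\le0$, then $b\ge1$ and $T_2\ge0$. So let $j\ge1$, and suppose that $T_1<0$. Then $1\le j<(g+\rho)a$. It follows that $b>(1-g-\rho)a$, and that both $a$ and $b$ exceed
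\[ t:=\frac{1-g-\rho}{g+\rho}. \]
For small $v$ we have
\[ \frac{j^2}{ab}\le\frac{(g+\rho)^2}{1-g-\rho}\le\eps\rho,\qquad gt\ge1-2\eps,\qquad t\le \frac1{v^2}. \]
In particular $d+t\le Y$. Since $f\ge\varphi$ on $[-Y,Y]$, with equality at $d$,
\[ E_-(t)+E_+(t)\ge\varphi(d)\big(e^{\lambda t}+e^{-\lambda t}-2\big)\ge \lambda g t^2. \]
Therefore
\begin{align*}
 \frac{T_1}{a}+\frac{T_2}{b}
 &=-\frac{j^2}{ab}-2\rho+\frac{E_-(a)}{a}+\frac{E_+(b)}{b}\\
 &\ge-(2+\eps)\rho+2(1+3\eps)(1-2\eps)\rho\ \ge\ 0.
\end{align*}
Hence $T_2>0$, and this outcome is available because $b\ge1$. \hfill{$\Box$}

\section{Lower bound, Lister can defend a wider strip}

\begin{lemma}\label{lister}
Let $0<\eps\le1/100$, and let $v>0$ be sufficiently small in terms of $\eps$. There is a function $h$ with
\begin{equation}\label{hbound}
 2x_+\le h(x)\le 2x_++C/v,
\end{equation}
where $C$ depends only on $\eps$, such that the following holds. If $X$ is an affine function of slope $v$, then
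\[ F(n,d)=(1+\eps)\frac{v^2n}{2}+h(|d|-X(n)) \]
is good for Lister at every position with
\begin{equation}\label{wide}
 (1+12\eps)v^{-2}\ln(1/v)\le X(n)\le n/3 .
\end{equation}
This is shown by a move with $a,b\le 9/v^2$.
\end{lemma}

{\em Proof.} Let
\[ \rho=(1+\eps)\frac{v^2}{2},\quad \lambda=(1-10\eps)v^2,\quad
   J=\Big\lceil\frac{10}{\eps}\Big\rceil,\quad \delta=\frac{\eps}{20},\quad\theta=\frac{\delta}{64J}, \]
and define
\[ \mu(t)=\left\{\begin{array}{ll}
   \min\{\eps t^2,\ \lambda t\} & \mbox{for } \rho/8\le t\le\eps v,\\
   \theta t^3 & \mbox{for } \eps v<t\le2.\end{array}\right. \]
Put $x_0=-\int_{\rho/8}^2 dt/\mu(t)$. On $[x_0,0]$ let $g(x)$ be the increasing solution of $g'=\mu(g)$ with $g(x_0)=\rho/8$ and $g(0)=2$. Set $g(x)=0$ for $x<x_0$ and $g(x)=2$ for $x>0$, and let $h(x)=\int_{-\infty}^x g$. We have
\begin{align*}
 |x_0|&\le\int_{\rho/8}^{\eps v}\Big(\frac1{\eps t^2}+\frac1{\lambda t}\Big)dt+\int_{\eps v}^2\frac{dt}{\theta t^3}
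   \le\frac{\ln(1/v)+O_\eps(1)}{(1-10\eps)v^2},\\
 h(0)&\le\int_{\rho/8}^{\eps v}\Big(\frac1{\eps t}+\frac1{\lambda}\Big)dt+\int_{\eps v}^2\frac{dt}{\theta t^2}
   =O_\eps(1/v).
\end{align*}
The second line gives (\ref{hbound}). The first line and (\ref{wide}) give
\begin{equation}\label{room}
 X(n)\ge|x_0|+9/v^2
\end{equation}
for small $v$. Since $\mu(t)\le\eps t^2$, the function $1/g$ is $\eps$-Lipschitz on $[x_0,\infty)$.

By symmetry we may suppose that $d\ge0$. Write $x=d-X(n)$ and $g=g(x)$. If $x<0$, then both parts have at least $n/3\ge9/v^2$ vertices, so every move with $a,b\le9/v^2$ is legal.

\medskip
{\em Case 1: $g<\rho/4$.} Lister plays $(1,1)$. The profit is $0$, and $|d|-X(n)$ grows by at most $1+v$. The slope of $h$ is at most $\rho/3$ to the left of $x+2$. So $h$ grows by less than $\rho$, while the first term of $F$ drops by $\rho$.

\medskip
In the remaining cases $x\ge x_0$, so (\ref{room}) gives $d\ge9/v^2$. Hence $d$ stays nonnegative after each move that we use. Let $j=a-b$. Let $g_-$ and $g_+$ be the average slopes of $h$ on $[x-(1-v)a,\,x]$ and on $[x,\,x+(1+v)b]$. The two inequalities that we need are
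\begin{align}
 j/a&\le\rho+(1-v)g_-,\label{A}\\
 j/b&\ge(1+v)g_+-\rho,\label{B}
\end{align}
and (\ref{B}) is required only if $b\ge1$.

\medskip
{\em Case 2: $\rho/4\le g\le2\eps v$.} Lister plays $a=\lceil1/g\rceil\le9/v^2$ and $b=a-1$, so that $1/a\le g\le1/b$. Both intervals lie within distance $(1+\eps)/g$ of $x$. By the Lipschitz property they lie to the right of $x_0$, and on them $h'\le(1+2\eps)g\le3\eps v$. We have $\mu(t)\le\lambda t$ for $t\le3\eps v$. So $h''\le(1+2\eps)\lambda g$ on these intervals, and
\[ |g_\pm-g|+vg_\pm\le\frac{(1+2\eps)(1+\eps)\lambda}{2}+3\eps v^2\le\frac{v^2}{2}\le\rho. \]
This gives (\ref{A}) and (\ref{B}).

\medskip
{\em Case 3: $2\eps v<g\le3/2$.} As long as $h'$ stays between $g/2$ and $2g$, we have $h''\le8\theta g^3$. So within distance $8J/g$ of $x$ the slope of $h$ differs from $g$ by at most $64\theta Jg^2=\delta g^2$. Let
\[ p=\rho+(1-v)(g-\delta g^2),\qquad q=(1+v)(g+\delta g^2)-\rho. \]
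If $p\ge1$, then the move $(1,0)$ satisfies (\ref{A}). So suppose that $p<1$. For small $v$ we have $p\ge(1-2\delta)g$ and $q\ge(1-\delta)g$. Using $2vg\le g^2/(1+\eps)+(1+\eps)v^2$ we obtain
\[ q-p=2\delta g^2+2vg-2\rho\le\Big(2\delta+\frac1{1+\eps}\Big)g^2\le\Big(1-\frac1J\Big)pq . \]
This means that $J/p+1\le J+J/q$. Lister plays $a=\lceil J/p\rceil$ and $b=a-J$. Then $b\ge1$, $J/a\le p$ and $J/b\ge q$. Moreover $a\le4J/g\le 9/v^2$, so both intervals lie within distance $8J/g$ of $x$. Thus (\ref{A}) and (\ref{B}) hold.

\medskip
{\em Case 4: $g>3/2$.} Lister plays $(1,0)$. By the Lipschitz property $g_->1.4$, so (\ref{A}) holds. \hfill{$\Box$}

\section{The two strategies meet along a curve}\label{final}

{\em Proof of Theorem~\ref{main}.} Fix a small $\eps>0$. We treat the two players in parallel. Let $c=c_0(1-A\eps)$ for Painter and $c=c_0(1+A\eps)$ for Lister, where $A$ is an absolute constant chosen below. The function
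\[ \xi(x)=c\,x^{2/3}\ln^{1/3}x \]
is increasing and concave for large $x$. Put $N_i=(1+\eps)^i$ and $I_i=(N_i,N_{i+1}]$. We consider only indices $i\ge i_0$, where $i_0$ is sufficiently large in terms of $\eps$.

Let $X_i$ be the affine function that agrees with $\xi$ at $N_i$ and $N_{i+1}$, and let $v_i$ be its slope. Then $v_i\le v_{i-1}$, $X_i(0)\ge0$, and $X_{i-1}\le X_i$ to the left of $N_i$. For $x\in I_i$ we have
\[ \frac{X_i(x)\,v_i^2}{\ln(1/v_i)}=(1+O(\eps))\Big(\frac{c}{c_0}\Big)^3, \]
with an implied constant independent of $A$. So we can fix $A$ such that on $I_i$ the function $X_i$ satisfies the condition of Lemma~\ref{painter} in Painter's case, and (\ref{wide}) in Lister's case. In Lister's case (\ref{wide}) then holds for all $n>N_i$.

Let $P_i$ be the affine function of slope $v_i^2/2$ in Painter's case, and of slope $(1+\eps)v_i^2/2$ in Lister's case, determined by $P_{i_0}(N_{i_0})=0$ and $P_i(N_i)=P_{i-1}(N_i)$. For large $i$ and $x\in I_i$, in both cases,
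\begin{equation}\label{est}
\begin{gathered}
 v_i=(1+O(\eps))\,w_0\Big(\frac{\ln x}{x}\Big)^{1/3},\\
 X_i(x)=\Big(\frac32+O(\eps)\Big)xv_i,\qquad
 P_i(x)=\Big(\frac32+O(\eps)\Big)xv_i^2 .
\end{gathered}
\end{equation}
The last estimate comes from integrating $v_i^2/2$. We also have $\sum_{l\le i}1/v_l=O_\eps(N_i^{1/3})$.

\bigskip
First we consider Painter. We claim that there are numbers $e_i=O_\eps(N_i^{1/3})$, $e_i\ge0$, such that
\begin{equation}\label{low1}
 U(n,d)\ge P_i(n)+v_i(|d|-X_i(n))_+-e_i\qquad\text{for } n\in I_i .
\end{equation}
We also claim that for every fixed $K\ge1+\eps$ and all large $i$,
\begin{equation}\label{low2}
 U(n,d)\ge P_i(n)+v_i(d-X_i(n))-e_i\qquad\text{for } N_i<n\le KN_i .
\end{equation}

There are finitely many positions with $n\in I_{i_0}$, so we can choose $e_{i_0}$. Suppose that (\ref{low1}) holds for $i-1$, and put $e_i=e_{i-1}+2/v_i$. Take $f$ from Lemma~\ref{painter} with $v=v_i$, and let
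\[ G_i(n,d)=P_i(n)+\max\{f(d),\ v_i(|d|-X_i(n))\}. \]
Let $\Delta=N_i^{0.7}$, and let $\Omega$ be the set of positions with $N_i<n\le KN_i$ and $|d|\le\Delta$. A move changes $n$ and $d$ by the same amount in absolute value. So an outcome outside $\Omega$ of a move made in $\Omega$ is of one of the following two types.

\begin{itemize}
\item $n\le KN_i$ and $|d|>\Delta$. By (\ref{quad}), (\ref{est}) and (\ref{fbound}), for large $i$,
\[ U(n,d)\ge\frac{d^2}{2KN_i}\ge P_i(n)+v_i|d|+\frac1{v_i}\ge G_i(n,d). \]
\item $N_i-2\Delta\le n\le N_i$. Here $n\in I_{i-1}$ and $P_i(n)-P_{i-1}(n)\le v_{i-1}^2\Delta\le1/v_i$. By (\ref{fbound}),
\[ G_i(n,d)\le P_{i-1}(n)+v_{i-1}(|d|-X_{i-1}(n))_++\frac2{v_i}\le U(n,d)+e_i . \]
\end{itemize}

For $K=1+\eps$ the function $G_i-e_i$ is good for Painter on $\Omega$. Lemma~\ref{comp} gives $U\ge G_i-e_i$ on $\Omega$, and the first item covers the other positions with $n\in I_i$. This proves (\ref{low1}). For general $K$, the right hand side of (\ref{low2}) is at most $G_i-e_i$, and it is good for Painter everywhere by Lemma~\ref{lin}. So the same argument proves (\ref{low2}).

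\bigskip
Now we consider Lister. We claim that there are numbers $e_i'=O_\eps(N_i^{1/3})$ such that
\begin{equation}\label{up}
 U(n,d)\le P_i(n)+2(|d|-X_i(n))_++e_i'
\end{equation}
for $i=i_0$ and $n\in I_{i_0}$, and for every $i>i_0$ and every $n>N_i$.

Again we can choose $e_{i_0}'$. For $i>i_0$ take $h$ from Lemma~\ref{lister} with $v=v_i$. The function
\[ F_i(n,d)=P_i(n)+h(|d|-X_i(n)) \]
is good for Lister on the set of all positions with $n>N_i$. The outcomes that leave this set have $N_i-9/v_i^2\le n\le N_i$. For these $n\in I_{i-1}$, and
\[ |P_i(n)-P_{i-1}(n)|=O(1),\qquad |X_i(n)-X_{i-1}(n)|=O(1/v_i). \]
By induction and (\ref{hbound}), they satisfy $U\le F_i+e_{i-1}'+O(1/v_i)$. By Lemma~\ref{comp} this inequality holds for all $n>N_i$. Using (\ref{hbound}) once more, we obtain (\ref{up}) with $e_i'=e_{i-1}'+O_\eps(1/v_i)$.

\bigskip
It remains to choose $i$. Let $(n,d)$ be as in the theorem, with $d\ge0$. For a fixed $z\ge w_0$ put $\tau=(w_0/z)^3\le1$, and take $i$ with $\tau n\in I_i$. We apply (\ref{est}) at $x=\tau n$ and extend $X_i$ and $P_i$ to $n$. For large $n$ this gives
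\begin{align*}
 v_i&=(1+O(\eps))\,z\,\Big(\frac{\ln n}{n}\Big)^{1/3},\\
 X_i(n)&=(1+O(\eps))\Big(z+\frac1{9z^2}\Big)n^{2/3}\ln^{1/3}n,\\
 P_i(n)&=(1+O(\eps))\Big(\frac{z^2}{2}+\frac2{9z}\Big)(n\ln^2n)^{1/3}.
\end{align*}
The errors $e_i$ and $e_i'$ are $o((n\ln^2n)^{1/3})$.

Take $z=w$ in Painter's case. If $y\le c_0$, then $\tau=1$ and we use (\ref{low1}). If $y>c_0$, then we use (\ref{low2}), where $v_i(d-X_i(n))=O_y(\eps)(n\ln^2n)^{1/3}$. Letting $\eps\to0$, we get
\[ \liminf\frac{U(n,d)}{(n\ln^2n)^{1/3}}\ge\frac{w^2}{2}+\frac2{9w}. \]
In Lister's case take any $z>w$. Then $z+1/(9z^2)>y$, so $X_i(n)\ge d$ if $\eps$ is small and $n$ is large. Now (\ref{up}) gives $U(n,d)\le P_i(n)+e_i'$. Letting $\eps\to0$ and then $z\to w$, we get the matching bound for the upper limit. \hfill{$\Box$}

\begin{prob}
Let $\gamma>1$ be fixed and let $r=\lfloor\gamma s\rfloor$. What is the order of magnitude of
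\[ r+s+2\sqrt{rs}-\scc(K_{r,s})\,? \]
\end{prob}

By Theorem~\ref{first} it is $O(\sqrt s)$. In this range Lister would like to mark the two parts in the proportion $\sqrt\gamma:1$. So we expect the answer to depend on how well $\sqrt\gamma$ can be approximated by rational numbers.

\end{document}
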